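\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}

\begin{document}
\title[Embedding cycles in finite planes: a short proof]{Embedding cycles in finite planes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C38, 51E15; Secondary 05C45}

\begin{abstract}
Lazebnik, Mellinger and Vega proved that a finite affine or projective plane with $n$ points contains a cycle of each length from $3$ to $n$. We give a short, self-contained proof. It uses two constructions for affine planes and two for projective planes, and it treats all orders $q\ge 2$ alike.
\end{abstract}

\maketitle

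%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note is about the lengths of cycles in finite planes. We begin by fixing the terminology.

We write $\alpha_q$ for an affine plane and $\pi_q$ for a projective plane of order $q\ge 2$, neither of them necessarily Desarguesian. They have $q^2$ and $q^2+q+1$ points, respectively, and in both there are $q+1$ lines through each point. Deleting a line of $\pi_q$ together with its points leaves an affine plane of order $q$.

A {\it path} $P_1\to\cdots\to P_k$ in a plane is a sequence of distinct points, its {\it vertices}, such that the lines $P_1P_2,\ldots,P_{k-1}P_k$, its {\it edges}, are distinct. If $k\ge 3$ and the line $P_kP_1$ is not yet an edge, then adding it gives a {\it $k$-cycle}, or a cycle of {\it length} $k$. An edge is allowed to pass through vertices other than the two that it joins. Paths or cycles are {\it disjoint} if they have no common vertex and no common edge. When a plane $\pi$ contains a $k$-cycle, we say that $C_k$ {\it embeds} in $\pi$ and write $C_k\hookrightarrow\pi$. Equivalently, the point-line incidence graph of $\pi$, called its {\it Levi graph}, has a cycle of length $2k$.

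\medskip

For the classical plane $PG(2,q)$, a cycle through all the points comes from the work of Singer \cite{Singer38}, and Schmeichel \cite{Schm89} found cycles of all lengths when $q$ is prime. Lazebnik, Mellinger and Vega \cite{LMV13} obtained all lengths in every finite affine and projective plane. Peabody, Vega and White \cite{PVW13} gave an algebraic variant of their construction for Desarguesian planes, which relies on a suitable primitive element of the field. Aceves, Heywood, Klahr and Vega \cite{AHKV13} built on \cite{LMV13} to treat projective spaces.

A different approach goes through expansion. Brada\v c and Janzer \cite{BJ26} proved that regular bipartite expanders of at least polylogarithmic degree are hamiltonian. This applies to the Levi graph of $\pi_q$, but it gives only the longest cycle, and only for large $q$.

Our purpose is to give a simpler proof of the two main results of \cite{LMV13}.

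\begin{theorem}\label{affine}
For every affine plane $\alpha_q$ of order $q\ge 2$ and every integer $k$ with $3\le k\le q^2$, we have $C_k\hookrightarrow\alpha_q$.
\end{theorem}

\begin{theorem}\label{projective}
For every projective plane $\pi_q$ of order $q\ge 2$ and every integer $k$ with $3\le k\le q^2+q+1$, we have $C_k\hookrightarrow\pi_q$.
\end{theorem}

We keep the starting point of \cite{LMV13}: split the affine points other than a fixed point $O$ into cycles, open these cycles, and join them by lines through $O$, either directly or by way of a point at infinity. Two smaller devices, appending a path with two vertices and alternating between affine points and points at infinity, also appear in \cite{LMV13} and in \cite{PVW13}. Everything we use is proved below.

The simplification comes from two changes. In the affine plane, we first place the one cycle that is used only in part, and afterwards order the lines through $O$ to fit its two ends. (The reordering is a rotation in the sense of P\'osa \cite{Posa76}.) The remaining cycles then go on both sides of it, and never compete with it for a line. Two cases remain, where \cite{LMV13} has about ten and treats $q=2,3$ separately. In the projective plane, one way of cutting the last cycle yields all the largest lengths, including $q^2+q+1$. Two constructions then replace the eight in \cite{LMV13}.

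\medskip

All four constructions are instances of the next remark. Fix a point $O$. A {\it link} is a path with at least two vertices and with no edge through $O$. In particular, $O$ is not one of its vertices. We say that a link {\it joins} the lines through $O$ on which its two ends lie. A link may be traversed in either direction.

\begin{remark}\label{chain}
Let $n\ge1$, let $g_0,\ldots,g_n$ be distinct lines through $O$, and let $\Li_1,\ldots,\Li_n$ be pairwise disjoint links such that $\Li_i$ joins $g_{i-1}$ to $g_i$. Then
\[
O\xrightarrow{g_0}\Li_1\xrightarrow{g_1}\Li_2\xrightarrow{g_2}\cdots\xrightarrow{g_{n-1}}\Li_n\xrightarrow{g_n}O
\]
is a cycle, because each $g_i$ is used once and is not an edge of any link. Its vertices are $O$ and the vertices of the links.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles in Affine Planes}\label{sec:affine}

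Fix a point $O$ of $\alpha_q$, and let $l_0,\ldots,l_q$ be the lines through it, with subscripts read modulo $q+1$. The following partition is the one found in \cite[Section 2]{LMV13}.

\begin{lemma}\label{partition}
The points other than $O$ can be partitioned into pairwise disjoint cycles $\Cl_1,\ldots,\Cl_s$, where $1\le s\le q-1$, with no edge through $O$. The length $N$ of any one of these cycles is a multiple of $q+1$, and its vertices can be labeled $P_t$, $t\in\mathbb Z/N\mathbb Z$, in cyclic order, so that
\begin{equation}\label{labels}
P_t\in l_t \quad\text{and the edge}\quad e_t=P_{t-1}P_t \quad\text{is parallel to } l_{t+1}.
\end{equation}
\end{lemma}

\begin{proof}
As $q\ge2$, the lines $l_{i-1},l_i,l_{i+1}$ are distinct. So projection parallel to $l_{i+1}$ is a bijection from $l_{i-1}\setminus\{O\}$ to $l_i\setminus\{O\}$. Together these bijections form a permutation $\sigma$ of the $q^2-1$ points other than $O$. Each orbit of $\sigma$ visits $l_0,\ldots,l_q$ cyclically, so its size is a multiple of $q+1$, and there are at most $q-1$ orbits.

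For $P\in l_{i-1}\setminus\{O\}$, the line through $P$ and $\sigma(P)$ meets $l_{i-1}$ only in $P$, and hence misses $O$. This line also determines $P$, since its direction determines $i$. Thus these $q^2-1$ lines are distinct, and the orbits are pairwise disjoint cycles. In each orbit choose $P_0\in l_0$ and put $P_t=\sigma^t(P_0)$.
\end{proof}

Let $\Cl$ be one of these cycles, and let $i$ be any integer. Deleting the edge $e_i$ leaves a link $\Cl[i]$ that contains every vertex of $\Cl$ and joins $l_{i-1}$ to $l_i$. Thus {\it any of the cycles can be used, whole, to join any two consecutive lines through $O$.}

\begin{proof}[Proof of Theorem \ref{affine}]
List the vertices of $\Cl_1$, then those of $\Cl_2$, and so on, each cycle in the order $P_0,P_1,\ldots,P_{N-1}$. The list has $q^2-1$ entries, and the $r$th entry lies on $l_{r-1}$.

Suppose that $r\not\equiv1\pmod{q+1}$, so that the $r$th entry lies on $l_b$ with $1\le b\le q$. Let this entry belong to $\Cl_{m+1}$, where $0\le m\le q-2$. Then the first $r$ entries are the vertices of $\Cl_1,\ldots,\Cl_m$, followed by those of a path $\R$ in $\Cl_{m+1}$. This path starts on $l_0$ and ends on $l_b\ne l_0$, so it is a link. We choose $r$ according to $k$.

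\smallskip
\noindent\textbf{(a)} If $k\not\equiv2\pmod{q+1}$, take $r=k-1$. Arrange the $q+1$ lines through $O$ in the order
\[
l_{b-1},\ l_{b-2},\ \ldots,\ l_0,\ l_b,\ l_{b+1},\ \ldots,\ l_q,
\]
and choose $m+2$ successive terms that include $l_0$ and $l_b$. The link $\R$ joins $l_0$ to $l_b$. Each of the other $m$ pairs of neighboring terms has the form $\{l_{i-1},l_i\}$, so we can join these pairs using $\Cl_1,\ldots,\Cl_m$, one cycle for each. Remark \ref{chain} gives a cycle of length $r+1=k$.

\smallskip
\noindent\textbf{(b)} If $k\equiv2\pmod{q+1}$, then $k\ge q+3$. Take $r=k-3$, so that $b=q-1$. Since $r\le q^2-3$, the last two entries of the list are not among the first $r$. They are adjacent in $\Cl_s$, and form a link $\E$ joining $l_{q-1}$ to $l_q$. Since $m\le q-2$, the lines $l_m,\ldots,l_0,l_{q-1},l_q$ are distinct. Applied to these lines and to the links $\Cl_m[m],\ldots,\Cl_1[1],\R,\E$, Remark \ref{chain} gives a cycle of length $r+3=k$.
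\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles in Projective Planes}

Delete a line $\ell_\infty$ from $\pi_q$, and keep the notation of Section \ref{sec:affine} for the resulting affine plane. Put $X_i=l_i\cap\ell_\infty$. By \eqref{labels}, in each of the cycles of Lemma \ref{partition} {\it the edge $e_t$ passes through $X_{t+1}$.}

Such a cycle $\Cl$ therefore provides a second link joining $l_{i-1}$ to $l_i$. Start at $P_{i-1}$, go once around $\Cl$, and follow the last edge to infinity instead of back to the start:
\[
\Cl^+[i]:\qquad P_{i-1}\to P_i\to\cdots\to P_{N+i-2}\xrightarrow{e_{i-1}}X_i .
\]
This link has the same edges as $\Cl$, and its vertices are $X_i$ and those of $\Cl$.

\begin{lemma}\label{few}
If $1\le j\le s$, then $\pi_q$ contains a cycle of length $q^2+j$.
\end{lemma}

\begin{proof}
Apply Remark \ref{chain} to the lines $l_0,\ldots,l_s$, using the link $\Cl_i^+[i]$ for $1\le i\le j$ and the link $\Cl_i[i]$ for $j<i\le s$. The vertices of the resulting cycle are the $q^2$ affine points and $X_1,\ldots,X_j$.
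\end{proof}

\begin{lemma}\label{many}
If $s\le j\le q$, then $\pi_q$ contains a cycle of length $q^2+j+1$.
\end{lemma}

\begin{proof}
We apply Remark \ref{chain} to the lines $l_0,\ldots,l_j$. For $1\le i<s$, join $l_{i-1}$ to $l_i$ by $\Cl_i^+[i]$. The other links are cut from $\Cl_s$, to which $P_t$, $e_t$ and $N$ now refer; note that $j<N$. Join $l_{s-1}$ to $l_s$ by going backwards along $\Cl_s$,
\[
P_{N+s-1}\to P_{N+s-2}\to\cdots\to P_j\xrightarrow{e_j}X_{j+1}\xrightarrow{\ell_\infty}X_s,
\]
and for $s\le t<j$ join $l_t$ to $l_{t+1}$ by
\[
P_t\xrightarrow{e_t}X_{t+1}.
\]
In these two displays each $P_t$ with $s\le t\le N+s-1$ occurs once, and is followed by the edge $e_t$. So every vertex and every edge of $\Cl_s$ is used exactly once. The only other edge is $\ell_\infty$, which misses $O$. The points at infinity on all the links together are $X_1,\ldots,X_{j+1}$, each occurring once, and they are distinct because $j\le q$. Hence the links are pairwise disjoint, and the resulting cycle consists of the $q^2$ affine points and $j+1$ points at infinity.
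\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
Theorem \ref{affine} gives the lengths from $3$ to $q^2$, Lemma \ref{few} those from $q^2+1$ to $q^2+s$, and Lemma \ref{many} those from $q^2+s+1$ to $q^2+q+1$.
\end{proof}

An analogue of Theorem \ref{projective} for generalized polygons is conjectured at the end of \cite{LMV13}. The argument above depends on every point being collinear with $O$, so it does not apply to that conjecture beyond the case of planes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
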